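\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}

\title{\bf Weak homotopy invariance with finite coefficients over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be an infinite finitely generated field and $\ell$ a prime invertible in $F$. We determine the reductive groups $G$ over $F$ whose group homology with $\Z/\ell$-coefficients is weakly homotopy invariant: they are those with anisotropic derived group. For all others the relative homology of $BG(F) \to BG(F[\Delta^\bullet])$ is infinite in every sufficiently large even degree. The same holds over algebraic extensions of degree prime to $\ell$ and over function fields in at least two variables.

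The obstruction is a cup power of the tame symbol. It vanishes on $G(F)$ because the Bruhat--Tits building has finite dimension, and a weight argument on a double $\Gm$-loop space shows that it survives on the simplicial group.

As an application, for $n \ge 3$ no homotopy invariant functor receiving a map from $B\SL_n$ computes the mod-$\ell$ homology of $\SL_n(F)$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper compares the homology of the group $G(F)$ of rational points of a reductive group over a field with that of its homotopy invariant replacement. The latter is the simplicial group $G_\bullet(F)$ whose $p$-simplices are the morphisms from the algebraic simplex $\Delta^p_F$ to $G$. One says that $G$ satisfies \emph{weak homotopy invariance} over $F$ with coefficients in $\Lambda$ if
$$H_*(BG(F),\Lambda) \to H_*(BG_\bullet(F),\Lambda)$$
is an isomorphism. We are concerned with $\Lambda=\Z/\ell$. In this form the property appears in \cite{morel.fm}, where its validity over separably closed fields is the link between $\bA^1$-homotopy theory and the Friedlander--Milnor conjecture.

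The stable special linear group has the property over every field by \cite{quillen}. For positive results in degree two see \cite{jardine} and \cite{voelkel-wendt}. In \cite{knudson} it is proved that the homology of $\SL_n$ of an infinite field does not change when one variable is adjoined. For two variables this can fail (\cite{wendt}), but that does not decide the weak statement.

The work closest to ours is that of Hutchinson and Wendt \cite{hutchinson-wendt}. They show that weak homotopy invariance fails for $\SL_2$ in degree three over many fields, number fields among them, and in certain cases also with finite coefficients. Their obstruction comes from the action of $F^\times/F^{\times 2}$ on the refined Bloch group, so it is special to $\SL_2$ and disappears over quadratically closed fields. As far as we know, no failure with $\Z/\ell$-coefficients, $\ell$ invertible in $F$, was known for a simple group of rank at least two, nor for any group over a quadratically closed field.

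We settle the question over all infinite finitely generated fields, for all connected reductive groups and all primes $\ell$ invertible in the field: weak homotopy invariance holds if and only if the derived group is anisotropic (Corollary \ref{classification}). If $G$ is split, simply connected and almost simple of rank $r$, the relative homology with $\Z/\ell$-coefficients is infinite in every even degree $\ge 2r+2$ (Theorem \ref{main}). This applies already to $\Q$ and $\bF_q(t)$. It also applies to function fields in at least two variables over any field, and to algebraic extensions of all these fields whose degree is not divisible by $\ell^\infty$, such as their quadratic closures when $\ell$ is odd. For $\ell>r+1$ a single discrete valuation is enough to make the property fail, provided that the multiplicative group of its residue field is not $\ell$-divisible (Theorem \ref{large}).

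The proof uses the class $e \in H^2(BG_\bullet(F),\Z/\ell^\nu)$ defined by a tame symbol and a character of the residue field. On $G(F)$ this class is nilpotent, by the classical bound for the cup length in terms of an open covering, which we apply to the Bruhat--Tits building (Proposition \ref{nilpotent}). To see that the same power of $e$ survives on $G_\bullet(F)$ we map a space $Y$ to $BG_\bullet(F)$. This space depends only on the characteristic, and a weight argument shows that the relevant class in $H^2(Y,\Q)$ is not nilpotent (Corollary \ref{powers}). The resulting cycle has a nonzero characteristic number which does not depend on the valuation. By choosing the valuation afterwards we can make $\nu$ so large that this number is nonzero modulo $\ell^\nu$. In this way a rational computation gives the result at every prime, even over global fields, whose $K_2$ is torsion.

The use of a vanishing cup power as an obstruction follows the pattern of Bott's theorem on foliations \cite{bott}. Arguments with the eigenvalues of a self-map go back to Deligne and Sullivan, see \cite[\S 12]{sullivan}. Over fields in which $-1$ is a sum of squares a full rational decomposition of $\SL_n$ is given in \cite[Theorem 5.2.1]{afh}; we do not use it, since we need the prime field $\Q$.

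Among the applications is the fact that the unstable $K$-groups of Quillen and of Karoubi--Villamayor differ at every prime $\ell$ as above (Corollary \ref{kgroups}). Moreover, for $\SL_n$ with $n \ge 3$ the failure cannot be repaired by choosing another homotopy invariant model (Theorem \ref{nomodel}).

The paper is organized in the following way. Section \ref{singular} collects what we need from $K$-theory and $\bA^1$-homotopy theory. In section \ref{construction} we construct $Y$ and carry out the weight argument. Section \ref{tame} treats the powers of the tame symbol. The main results are proved in section \ref{comparisons}, and section \ref{applications} contains the applications.

We do not decide the case of separably closed fields, and so we say nothing about the Friedlander--Milnor conjecture itself. The classes $e$ do not exist over such fields.

\section{Preliminaries and Notation}

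For a commutative ring $A$ we let $A[\Delta^\bullet]$ be the simplicial ring with $A[\Delta^p]=A[t_0,\ldots,t_p]/(\sum t_i-1)$. For a group valued functor $G$ on $A$-algebras we set $G_\bullet(A):=G(A[\Delta^\bullet])$. We write $\SL$ for the union of the $\SL_n$.

For a simplicial group $H$ we denote by $H^\circ$ its identity component and by $BH$ the diagonal of its nerve, so that $\pi_{j+1}BH=\pi_jH$. Elementary matrices lie in $\SL_{n,\bullet}(A)^\circ$.

For an affine algebraic group $G$ over a field $F$ we set
$$D_j(G,F,\Lambda):=H_j(BG_\bullet(F),BG(F);\Lambda).$$
Weak homotopy invariance means that all these groups vanish. They commute with filtered unions of fields over which $G$ is defined.

The groups $K_2$ are written additively. Discrete valuations $v$ have value group $\Z$ and residue field $\kappa(v)$. The tame symbol $\partial_v \colon K_2(F) \to \kappa(v)^\times$ is normalized by $\partial_v\{u,x\}=\overline{u}^{\,v(x)}$ for $v(u)=0$.

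If $\sigma \colon \SL_2 \to \SL_n$ is a homomorphism over a field and $w_1,\ldots,w_n \in \Z$ are its weights on the diagonal torus, we set $q(\sigma):=\sum w_i^2$. This number is positive unless $\sigma$ is trivial.

We write $[X,X']$ for morphisms in the pointed $\bA^1$-homotopy category of a field. Group schemes are pointed by the identity.

\section{Singular groups}
\label{singular}

\begin{theorem}
\label{stable}
(Quillen) Let $F$ be a field and let $A$ be $F$ or $F[a^{\pm 1},b^{\pm 1}]$.
\begin{enumerate}
\item $B\SL_\bullet(A)$ is simply connected and $B\SL(A) \to B\SL_\bullet(A)$ is an isomorphism on integral homology. In particular $\pi_2B\SL_\bullet(A)=K_2(A)$, naturally in $A$.
\item The subgroup of $K_2(F[a^{\pm 1},b^{\pm 1}])$ on which both substitutions $a \mapsto 1$ and $b \mapsto 1$ vanish is infinite cyclic with generator $\{a,b\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
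By \cite[\S 6, Theorem 8 and its Corollary]{quillen} we have $K_*(A)=K_*(A[\Delta^p])$, $SK_1(A)=0$ and
$$K_2(F[a^{\pm 1},b^{\pm 1}])=K_2(F) \oplus \{F^\times,a\} \oplus \{F^\times,b\} \oplus \Z\{a,b\}.$$
The last formula gives the second assertion. Since $SK_1$ vanishes, $\SL(A[\Delta^p])$ is generated by elementary matrices and $B\SL(A[\Delta^p])^+$ is the universal cover of $B\GL(A[\Delta^p])^+$. So $\SL_\bullet(A)$ is connected and the homology of $\SL(A[\Delta^p])$ is independent of $p$. The spectral sequence of the simplicial space $[p] \mapsto B\SL(A[\Delta^p])$ gives the first assertion.
\end{proof}

\begin{theorem}
\label{naive}
(Asok--Hoyois--Wendt) Let $k$ be a perfect field and $U=\mathrm{Spec}(A)$ a smooth affine $k$-scheme. For $j \ge 1$ the natural map
$$\pi_j\SL_{2,\bullet}(A) \to [S^j \wedge U_+,\SL_2]$$
is an isomorphism.
\end{theorem}

\begin{proof}
Apply \cite[Theorem 4.2.1]{ahw} to the quadric $Q_3=\SL_2$.
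\end{proof}

Set $T:=S^1 \wedge \Gm \wedge \Gm$. The suspension coordinate makes $[T,T]$ a group. For $i \ge 1$ let $\theta_i \colon T \to T$ be induced by $(a,b) \mapsto (a^i,b)$.

\begin{theorem}
\label{degree}
(Morel) Over a perfect field $k$ there is an injective homomorphism $[T,T] \to K_2^{MW}(k(a,b))$ which sends $\theta_i$ to $[a^i][b]$.
\end{theorem}

\begin{proof}
The sheaf $\pi_1^{\bA^1}(T)$ is the unramified Milnor--Witt sheaf $\mathbf{K}_2^{MW}$, and the canonical map from $\Gm \wedge \Gm$ to it is $(a,b) \mapsto [a][b]$, see \cite[Theorem 3.37 and \S 7.3]{morel.book}. By \cite[Theorem 6.13]{morel.book} the group $[T,T]$ is the double contraction $(\mathbf{K}_2^{MW})_{-2}(k)$. This is a subgroup of $\mathbf{K}_2^{MW}(\Gm \times \Gm) \subset K_2^{MW}(k(a,b))$. (For finite $k$ the presentation lemma used in loc.~cit.~is supplied by \cite{hogadi-kulkarni}.)
\end{proof}

\begin{corollary}
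\label{square}
For even $m \ge 2$ we have $\theta_m \circ \theta_m=m \cdot \theta_m$ in $[T,T]$.
\end{corollary}

\begin{proof}
In Milnor--Witt $K$-theory $[xy]=[x]+\langle x \rangle[y]$, and $\langle x \rangle=1$ if $x$ is a square (\cite[\S 3.1]{morel.book}). For the square $x=a^m$ we get $[x^m]=m[x]$. Since $\theta_m \circ \theta_m=\theta_{m^2}$, Theorem \ref{degree} gives the formula.
\end{proof}

\section{The construction}
\label{construction}

\subsection{The space $Y$}

We fix a prime field $k$ and set $R:=k[a^{\pm 1},b^{\pm 1}]$. Let $p_a$, $p_b$ and $\psi_m$ be the endomorphisms of $R$ which send $(a,b)$ to $(1,b)$, $(a,1)$ and $(a^m,b)$ respectively. They commute with each other, and $p_a$, $p_b$ are idempotent. We use the same letters for the maps they induce.

\begin{definition}
Let $H:=\ker(p_a) \cap \ker(p_b) \subset \SL_{2,\bullet}(R)$. We set $Y:=BH^\circ$.
\end{definition}

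The space $Y$ is simply connected and has the pointed self-maps $\psi_m$. A simplicial group with an idempotent endomorphism is, as a simplicial set, the product of the kernel and the image. Using this twice we obtain for $j \ge 1$
\begin{equation}
\label{homotopyY}
\pi_{j+1}Y=\ker(p_a) \cap \ker(p_b) \subset \pi_j\SL_{2,\bullet}(R).
\end{equation}

\begin{lemma}
\label{linear}
For even $m \ge 2$ we have $\psi_m^2=m\psi_m$ on all homotopy groups of $Y$.
\end{lemma}

\begin{proof}
For a pointed motivic space $X$ the first map in the cofiber sequence
$$S^j \wedge X \to S^j \wedge X \wedge (\Gm)_+ \to S^j \wedge X \wedge \Gm$$
has a retraction. So $[S^j \wedge X \wedge \Gm,\SL_2]$ is the kernel of the restriction along this map. We apply this to both variables. By Theorem \ref{naive} and (\ref{homotopyY}) we get
$$\pi_{j+1}Y=[\Sigma^{j-1}T,\SL_2] \qquad (j \ge 1),$$
with $\psi_m$ acting by $f \mapsto f \circ \Sigma^{j-1}\theta_m$. Suspension and postcomposition with $f$ are group homomorphisms. Hence Corollary \ref{square} gives
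$$\psi_m^2(f)=f \circ \Sigma^{j-1}(m \cdot \theta_m)=m\psi_m(f). \qedhere$$
\end{proof}

\subsection{Weights}

In this subsection $\Lambda$ is a field and $m$ is an integer which is nonzero in $\Lambda$. Homology has coefficients in $\Lambda$.

\begin{definition}
An endomorphism $\psi$ of a non-negatively graded $\Lambda$-vector space $V$ has \emph{small weights} if it is the identity on $V_0$ and if for each $i>0$ its restriction to $V_i$ is annihilated by a nonzero polynomial whose roots lie in
$$\{0\} \cup \{m^w \mid 1 \le w \le i/2\}.$$
\end{definition}

This property passes to subquotients and tensor products. It also passes from the $E^2$-term of the Serre spectral sequence of a fibration with connected base and fiber, graded by total degree, to the abutment.

\begin{lemma}
\label{smallweights}
Let $X$ be a simply connected space and $\psi$ a pointed self-map with $\psi^2=m\psi$ on all homotopy groups. Then $\psi$ has small weights on $H_*(X)$.
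\end{lemma}

\begin{proof}
Suppose first that $X=K(\pi,j)$ with $j \ge 2$. Then $H_*(X)$ is a connected Hopf algebra whose augmentation ideal $I$ lies in degrees $\ge 2$. For $f,g \in \End(\pi)$ the map $(f+g)_*$ is the convolution of $f_*$ and $g_*$, so it equals $f_*+g_*$ on $I/I^2$. Thus $\End(\pi) \to \End(I/I^2)$ is a ring homomorphism, and $\psi$ is diagonalizable on $I/I^2$ with eigenvalues in $\{0,m\}$. The space $I^w/I^{w+1}$ is a quotient of $(I/I^2)^{\otimes w}$. So it lies in degrees $\ge 2w$, and $\psi$ is diagonalizable on it with eigenvalues in $\{0,m^w\}$. This proves the lemma for $K(\pi,j)$.

In general $\psi$ acts on the fibrations $K(\pi_jX,j) \to P_jX \to P_{j-1}X$ of a functorial Postnikov tower. Their bases are simply connected, so the $E^2$-terms are $H_*(P_{j-1}X) \otimes H_*(K(\pi_jX,j))$. By induction $\psi$ has small weights on each $H_*(P_jX)$. Finally $H_i(X)=H_i(P_jX)$ for $j \ge i$.
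\end{proof}

\begin{proposition}
\label{nonnilpotent}
Let $X$ and $\psi$ be as in Lemma \ref{smallweights}. Let $\eps \colon \pi_2X \to \Z$ be a surjection with $\eps \circ \psi=m\eps$, viewed as a class in $H^2(X,\Z)$. If $j \ge 1$ and $m^j \notin \{m,m^2,\ldots,m^{j-1}\}$ in $\Lambda$, then $\eps^j \ne 0$ in $H^{2j}(X,\Lambda)$.
\end{proposition}

\begin{proof}
Let $X'$ be the homotopy fiber of $\eps \colon X \to K(\Z,2)$. The map $\psi$ extends to a self-map of this fiber sequence which is multiplication by $m$ on the base. Since $\eps$ is surjective, $X'$ is simply connected. Its homotopy groups inject into those of $X$, so Lemma \ref{smallweights} applies to $X'$. It also applies to $K(\Z,2)$. Hence $\psi$ has small weights on
$$E^2=H_*(K(\Z,2)) \otimes H_*(X').$$
On $E^2_{2j,0}$ it acts by $m^j$. The differentials leaving this position land in total degree $2j-1$, where $\psi-m^j$ is invertible, so they vanish. Therefore $H_{2j}(X) \to H_{2j}(K(\Z,2))$ is surjective, which means that $\eps^j \neq 0$.
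\end{proof}

\subsection{The classes $\eps_\sigma$}

Let $F$ be a field with prime field $k$ and $\sigma \colon \SL_2 \to \SL_n$ a non-trivial homomorphism over $F$. Set $R_F:=F[a^{\pm 1},b^{\pm 1}]$. The composition
$$Y \to B\SL_{2,\bullet}(R_F) \overset{\sigma}{\longrightarrow} B\SL_\bullet(R_F)$$
commutes with $p_a$, $p_b$ and $\psi_m$. By Theorem \ref{stable} its effect on $\pi_2$ has the form
$$y \mapsto \eps_\sigma(y) \cdot \{a,b\}$$
for a unique $\eps_\sigma \in \Hom(\pi_2Y,\Z)=H^2(Y,\Z)$. Since $\{a^m,b\}=m\{a,b\}$ we have $\eps_\sigma \circ \psi_m=m\eps_\sigma$.

\begin{lemma}
\label{index}
The image of $\eps_\sigma$ contains $q(\sigma)$.
\end{lemma}

\begin{proof}
The matrices $\diag(a,a^{-1})$ and $\diag(b,b^{-1})$ commute and are products of elementary matrices. So they define a map from the $2$-torus to $B(\SL_{2,\bullet}(R)^\circ)$, hence a class
$$x \in H_2(B(\SL_{2,\bullet}(R)^\circ),\Z)=\pi_1\SL_{2,\bullet}(R).$$
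Their images under $\sigma$ are simultaneously conjugate in $\SL(F)$ to $\diag(a^{w_i})$ and $\diag(b^{w_i})$, where the $w_i$ are the weights of $\sigma$. By \cite[Lemma 8.3]{milnor} the image of $x$ in $K_2(R_F)$ is therefore
$$\pm \sum_i \{a^{w_i},b^{w_i}\}=\pm q(\sigma)\{a,b\}.$$
The element $(1-p_a)(1-p_b)x$ has the same image, and it lies in $\pi_2Y$ by (\ref{homotopyY}).
\end{proof}

\begin{corollary}
\label{powers}
Let $j \ge 1$.
\begin{enumerate}
\item There is a class $z \in H_{2j}(Y,\Z)$ with $\langle \eps_\sigma^j,z \rangle \ne 0$.
\item If $\ell>j$ is an odd prime not dividing $q(\sigma)$, then $\eps_\sigma^j \ne 0$ in $H^{2j}(Y,\Z/\ell)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{index} we can write $\eps_\sigma=q'\eps$ with $\eps$ surjective and $q'$ a divisor of $q(\sigma)>0$. Lemma \ref{linear} allows us to apply Proposition \ref{nonnilpotent} to $\eps$ and $\psi_m$ for any even $m \ge 2$. For the first assertion take $\Lambda=\Q$ and $m=2$. For the second take $\Lambda=\Z/\ell$ and for $m$ an even primitive root modulo $\ell$; then $m,\ldots,m^{\ell-1}$ are distinct in $\Lambda$.
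\end{proof}

For $\alpha,\beta \in F^\times$ the substitution $(a,b) \mapsto (\alpha,\beta)$ defines a map
$$f_{\alpha,\beta} \colon Y \to B\SL_{2,\bullet}(F).$$
By naturality the composition $\sigma \circ f_{\alpha,\beta} \colon Y \to B\SL_\bullet(F)$ acts on $\pi_2$ by
\begin{equation}
\label{symbol}
y \mapsto \eps_\sigma(y) \cdot \{\alpha,\beta\} \in K_2(F).
\end{equation}

\section{Powers of the tame symbol}
\label{tame}

Let $F$ be a field with a discrete valuation $v$ and let $\chi \colon \kappa(v)^\times \to \Z/M$ be a homomorphism. By Theorem \ref{stable} we have
$$H^2(B\SL_\bullet(F),\Z/M)=\Hom(K_2(F),\Z/M).$$
We let $e_{v,\chi}$ be the class corresponding to $\chi \circ \partial_v$. Since $Y$ is simply connected, (\ref{symbol}) shows that
\begin{equation}
\label{pullback}
f_{\alpha,\beta}^*\sigma^*e_{v,\chi}=\chi(\partial_v\{\alpha,\beta\}) \cdot \eps_\sigma \quad \text{in } H^2(Y,\Z/M).
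\end{equation}

\begin{lemma}
\label{bounded}
The class $e_{v,\chi}$ restricts to zero on every bounded subgroup $P \subset \SL_n(F)$.
\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be the valuation ring. The group $P$ preserves a lattice, so $gPg^{-1} \subset \SL_n(\mathcal{O})$ for some $g \in \GL_n(F)$. On $\SL_n(F)$ conjugation by $g$ agrees with conjugation by $\diag(g,\det g^{-1}) \in \SL(F)$. It thus suffices to treat $\SL(\mathcal{O})$. This group is perfect, so $H^2(\SL(\mathcal{O}),\Z/M)=\Hom(K_2(\mathcal{O}),\Z/M)$. The tame symbol vanishes on the image of $K_2(\mathcal{O})$, because up to sign it is the boundary map of the localization sequence.
\end{proof}

\begin{theorem}
\label{building}
(Bruhat--Tits) Let $G$ be a split, simply connected, almost simple group of rank $r$ over a complete discretely valued field $K$. Then $G(K)$ acts on a contractible simplicial complex with bounded vertex stabilizers. The vertices fall into $r+1$ types which are preserved by $G(K)$, and the vertices of any simplex have distinct types.
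\end{theorem}

\begin{proof}
Take the building of the affine Tits system of $G(K)$, see \cite[\S 2 and \S 6.5]{bruhat-tits}. For $\SL_n$ it is the complex of homothety classes of lattices in $K^n$.
\end{proof}

\begin{proposition}
\label{nilpotent}
Let $\rho \colon G \to \SL_n$ be a homomorphism of affine algebraic groups over $F$, $n \ge 2$. Then $(\rho^*e_{v,\chi})^n$ restricts to zero on $BG(F)$. If $G$ is split, simply connected and almost simple of rank $r$, then so does $(\rho^*e_{v,\chi})^{r+1}$.
\end{proposition}

\begin{proof}
The first assertion follows by pullback from the second one for the group $\SL_n$. For the second we may assume that $F$ is complete, since $e_{v,\chi}$ is pulled back from the completion.

Set $\Gamma:=G(F)$ and let $X$ be the complex of Theorem \ref{building}. Its Borel construction $X_{h\Gamma}$ is equivalent to $B\Gamma$. For $0 \le i \le r$ let $U_i$ be the union of the open stars of the vertices of type $i$. The $U_i$ are $\Gamma$-invariant open sets which cover $X$. The stars making up $U_i$ are disjoint and contractible. So $(U_i)_{h\Gamma}$ is equivalent to a disjoint union of classifying spaces of vertex stabilizers. These have bounded image under $\rho$, and by Lemma \ref{bounded} the class $\rho^*e_{v,\chi}$ lifts to $H^2(X_{h\Gamma},(U_i)_{h\Gamma};\Z/M)$ for each $i$. The product of these $r+1$ lifts lies in $H^{2r+2}(X_{h\Gamma},X_{h\Gamma};\Z/M)=0$.
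\end{proof}

\section{Comparisons}
\label{comparisons}

\subsection{Large primes}

\begin{theorem}
\label{large}
Let $G$ be a split, simply connected, almost simple group of rank $r$ over a field $F$ and let $\ell>r+1$ be a prime. Suppose $F$ has a discrete valuation $v$ such that $\kappa(v)^\times$ is not $\ell$-divisible. Then
$$H_{2r+2}(BG(F),\Z/\ell) \to H_{2r+2}(BG_\bullet(F),\Z/\ell)$$
is not surjective.
\end{theorem}

\begin{proof}
Let $\varphi \colon \SL_2 \to G$ belong to a long root. Let $\rho$ be the standard representation if $G$ is classical, and otherwise the Weyl module of dimension $7$, $26$, $27$, $56$ or $248$. For $\sigma:=\rho \circ \varphi$ the number $q(\sigma)$ is twice the Dynkin index of $\rho$:
$$\begin{array}{c|ccccc}
\text{type} & A_r,\ C_r & B_r,\ D_r,\ G_2 & F_4,\ E_6 & E_7 & E_8 \\ \hline
q(\sigma) & 2 & 4 & 12 & 24 & 120
\end{array}$$
In each case $\ell$ is odd and does not divide $q(\sigma)$.

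Choose a surjection $\chi \colon \kappa(v)^\times \to \Z/\ell$, a unit $\alpha$ with $\chi(\overline{\alpha})=1$ and a uniformizer $\beta$. By (\ref{pullback}) the class $(\rho^*e_{v,\chi})^{r+1}$ pulls back along $\varphi \circ f_{\alpha,\beta}$ to $\eps_\sigma^{r+1}$, which is nonzero by Corollary \ref{powers}. By Proposition \ref{nilpotent} it restricts to zero on $BG(F)$. So the dual of the map in question is not injective.
\end{proof}

\subsection{All primes}

Let $\ell$ be a prime. We consider fields $F_0$ of the following two kinds.
\begin{enumerate}
\item[(a)] $F_0$ is a global field of characteristic different from $\ell$.
\item[(b)] $F_0$ is a finitely generated extension of transcendence degree one of a field $F_1$ which has a discrete valuation.
\end{enumerate}
Both classes are stable under finite extensions. An infinite finitely generated field is either global or of type (b). A function field in at least two variables over any field is of type (b). In case (b) we allow $\ell$ to be the characteristic.

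\begin{lemma}
\label{valuations}
Let $F_0$ be of type (a) or (b) and let $\nu \ge 1$. There are infinitely many discrete valuations $v$ of $F_0$ with the following properties.
\begin{enumerate}
\item There is a surjection $\kappa(v)^\times \to \Z/\ell^\nu$.
\item For each finite extension $F'/F_0$ we have $\sum_{w|v}\delta_w=[F':F_0]$, where $\delta_w$ is the product of the ramification index and the residue degree of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) take the finite places not above $\ell$ which split completely in $F_0(\mu_{\ell^\nu})$. In case (b) take the places of $F_0/F_1$. Their residue fields are finite over $F_1$, so they have discrete valuations, and these give surjections $\kappa(v)^\times \to \Z$. In both cases the valuation rings are essentially of finite type over $\Z$ or over a field. Their normalizations in $F'$ are therefore finite, which gives the second property.
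\end{proof}

We say that an algebraic extension $F/F_0$ has \emph{finite $\ell$-degree} if the $\ell$-adic valuations of the degrees of its finite subextensions are bounded. Examples are finite extensions, the quadratic closure for odd $\ell$, and the fixed field of a Sylow $\ell$-subgroup of the absolute Galois group.

\begin{theorem}
\label{main}
Let $F$ be an algebraic extension of finite $\ell$-degree of a field $F_0$ of type (a) or (b). Let $G \subset \SL_n$ be a closed subgroup over $F$ which admits a non-trivial homomorphism $\varphi \colon \SL_2 \to G$. Then
$$D_{2j}(G,F,\Z/\ell)=H_{2j}(BG_\bullet(F),BG(F);\Z/\ell)$$
is infinite for every $j \ge n$. If $G$ is split, simply connected and almost simple of rank $r$, it is infinite for every $j \ge r+1$.
\end{theorem}

\begin{proof}
After replacing $F_0$ by a finite subextension we may assume that $G$, its inclusion $\rho$ into $\SL_n$ and $\varphi$ are defined over $F_0$, and in the second case that $G$ is split over $F_0$. Set $\sigma:=\rho \circ \varphi$. Choose $s$ such that $\ell^{s+1}$ divides the degree of no finite subextension of $F/F_0$.

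By Corollary \ref{powers} there is a class $z \in H_{2j}(Y,\Z)$ with $c:=\langle \eps_\sigma^j,z \rangle \ne 0$. We fix $\nu$ so large that
\begin{equation}
\label{choice}
\ell^\nu \text{ does not divide } c \cdot \ell^{sj}.
\end{equation}

Let $t \ge 1$. Take distinct valuations $v_1,\ldots,v_t$ as in Lemma \ref{valuations}, with surjections $\chi_i \colon \kappa(v_i)^\times \to \Z/\ell^\nu$. By weak approximation there are $\alpha_i,\beta_i \in F_0^\times$ such that $v_i(\beta_i)=1$, $v_i(\alpha_i)=0$, $\chi_i(\overline{\alpha}_i)=1$, and such that $\alpha_i$ and $\beta_i$ are units at $v_h$ for $h \ne i$. Set
$$z_i:=(\varphi \circ f_{\alpha_i,\beta_i})_*z \in H_{2j}(BG_\bullet(F_0),\Z).$$
We use the same notation for the images of these classes over larger fields and in relative homology. Put $D:=D_{2j}(G,F,\Z)$. We claim that for integers $n_1,\ldots,n_t$
\begin{equation}
\label{independent}
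\sum_i n_iz_i \in \ell^\nu D \quad \Longrightarrow \quad \ell \mid n_h \text{ for all } h.
\end{equation}

A relation as on the left holds already in $D_{2j}(G,F',\Z)$ for some finite subextension $F'$. Fix $h$. By Lemma \ref{valuations} there is a valuation $w$ of $F'$ above $v_h$ such that $\ell^{s+1}$ does not divide $\delta_w$. Let $\chi$ be the composition of the norm $\kappa(w)^\times \to \kappa(v_h)^\times$ with $\chi_h$. Then $\chi(\partial_w\{\alpha_i,\beta_i\})$ is $\delta_w$ for $i=h$ and $0$ otherwise. Consider
$$u:=(\rho^*e_{w,\chi})^j \in H^{2j}(BG_\bullet(F'),\Z/\ell^\nu).$$
The class $\eps_\sigma$ does not change when we pass from $F_0$ to $F'$, so (\ref{pullback}) gives
$$\langle u,z_h \rangle=c \cdot \delta_w^j, \qquad \langle u,z_i \rangle=0 \text{ for } i \ne h.$$
By Proposition \ref{nilpotent} the class $u$ restricts to zero on $BG(F')$, hence lifts to relative cohomology. Evaluating a lift on our relation we find $n_h \cdot c \cdot \delta_w^j=0$ in $\Z/\ell^\nu$. By (\ref{choice}) we have $c \cdot \delta_w^j \ne 0$ in $\Z/\ell^\nu$, so $\ell$ divides $n_h$. This proves (\ref{independent}).

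It follows that $D/\ell^\nu D$ has at least $\ell^t$ elements. As $\nu$ does not depend on $t$, the group $D/\ell^\nu D$ is infinite. It has a finite filtration by quotients of $D/\ell D$, so the latter is infinite as well. By the universal coefficient theorem $D/\ell D$ injects into $D_{2j}(G,F,\Z/\ell)$.
\end{proof}

\subsection{Reductive groups}

The following well-known fact settles the remaining groups.

\begin{lemma}
\label{anisotropic}
Let $G$ be a connected reductive group over an infinite field $F$ whose derived group is anisotropic. Then $G_\bullet(F)$ is the constant simplicial group $G(F)$.
\end{lemma}

\begin{proof}
We have to see that every morphism $\bA^p_F \to G$ is constant. As $F$ is infinite we may restrict to lines and assume $p=1$. Morphisms from $\bA^1$ to a torus are constant, so after a translation we may assume that $G$ is semisimple.

A semisimple group is isotropic if and only if it has a proper parabolic subgroup (\cite[Corollaire 4.17]{borel-tits}). Since the scheme of proper parabolic subgroups is projective, $G$ remains anisotropic over $K:=F((x))$. By the theorem of Bruhat--Tits--Rousseau (\cite{prasad}) the group of points of an anisotropic reductive group over a complete discretely valued field is bounded. But for a non-constant $f \colon \bA^1_F \to G$ the points $f(x^{-i}) \in G(K)$, $i \ge 1$, form an unbounded set.
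\end{proof}

\begin{corollary}
\label{classification}
Let $F$ be as in Theorem \ref{main}, for example an infinite finitely generated field in which $\ell$ is invertible. A connected reductive group $G$ over $F$ satisfies weak homotopy invariance with $\Z/\ell$-coefficients if and only if its derived group is anisotropic.
\end{corollary}

\begin{proof}
One direction is Lemma \ref{anisotropic}. An isotropic semisimple group contains a non-trivial split semisimple subgroup (\cite[Th\'eor\`eme 7.2]{borel-tits}), so it receives a non-trivial homomorphism from $\SL_2$. Theorem \ref{main} gives the other direction.
\end{proof}

\section{Further applications}
\label{applications}

\subsection{Unstable $K$-groups}

Let $F$ be an infinite field and $n \ge 2$. The group $\SL_n(F)$ is perfect and $B\SL_{n,\bullet}(F)$ is simply connected, so there is a natural map $B\SL_n(F)^+ \to B\SL_{n,\bullet}(F)$. On $\pi_i$, $i \ge 2$, it is the comparison map
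$$K_{i,n}(F) \to KV_{i,n}(F)$$
from the unstable $K$-groups of Quillen to those of Karoubi--Villamayor.

\begin{corollary}
\label{kgroups}
Let $F$ be as in Theorem \ref{main} and $n \ge 2$. There is an $i \le 2n$ for which $K_{i,n}(F)_{(\ell)} \to KV_{i,n}(F)_{(\ell)}$ is not an isomorphism.
\end{corollary}

\begin{proof}
Otherwise the map between the $\ell$-localizations of these simply connected spaces would be $2n$-connected. Then $D_{2n}(\SL_n,F,\Z/\ell)$ would vanish, contrary to Theorem \ref{main}.
\end{proof}

\subsection{Other homotopy invariant models}

One might hope to restore the comparison by using another model in place of $B\SL_{n,\bullet}$, for instance an \'etale one. The next result excludes this as long as the model is homotopy invariant.

\begin{theorem}
\label{nomodel}
Let $F$ be of type (a) or (b) and let $n \ge 3$. Let $\mathcal{X}$ be a functor from smooth $F$-algebras to simplicial sets such that the maps $\mathcal{X}(F) \to \mathcal{X}(F[\Delta^p])$ are isomorphisms on $\Z/\ell$-homology. Then no natural transformation $B\SL_n \to \mathcal{X}$ induces an isomorphism
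$$H_*(B\SL_n(F),\Z/\ell) \to H_*(\mathcal{X}(F),\Z/\ell).$$
\end{theorem}

\begin{proof}
Let $\sigma \colon \SL_2 \to \SL_n$ be the standard inclusion. By Corollary \ref{powers} there is a $\nu$ with $\eps_\sigma^n \ne 0$ in $H^{2n}(Y,\Z/\ell^\nu)$. Choose $v$ and a surjection $\chi \colon \kappa(v)^\times \to \Z/\ell^\nu$ by Lemma \ref{valuations}, and let $e$ be the restriction of $e_{v,\chi}$ to $B\SL_{n,\bullet}(F)$. Taking $\alpha,\beta$ with $\chi(\partial_v\{\alpha,\beta\})=1$ in (\ref{pullback}) we see that $e^n \ne 0$.

Suppose a transformation as in the statement exists. Let $X$ be the diagonal of $\mathcal{X}(F[\Delta^\bullet])$. By the assumption on $\mathcal{X}$ the map $\mathcal{X}(F) \to X$ is an isomorphism on $\Z/\ell$-homology. Hence the composition
$$B\SL_n(F) \overset{\iota}{\longrightarrow} B\SL_{n,\bullet}(F) \overset{g}{\longrightarrow} X$$
is an isomorphism on cohomology with $\Z/\ell^\nu$-coefficients. Let $e' \in H^2(X,\Z/\ell^\nu)$ be the class with $\iota^*g^*e'=\iota^*e$. Proposition \ref{nilpotent} shows that $(e')^n=0$.

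By Suslin's theorem \cite{suslin} the groups $\SL_n(F[\Delta^p])$ are generated by elementary matrices, so they are perfect. Thus in the spectral sequence
$$E_1^{p,q}=H^q(\SL_n(F[\Delta^p]),\Z/\ell^\nu) \Longrightarrow H^{p+q}(B\SL_{n,\bullet}(F),\Z/\ell^\nu)$$
we have $E_2^{1,1}=E_2^{2,0}=0$, and $\iota^*$ is injective on $H^2$. We conclude that $g^*e'=e$ and therefore $e^n=0$, a contradiction.
\end{proof}

\end{document}
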